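# A short proof of the optional decomposition and of the superhedging duality for irregular American claims

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouhadou, Fakhouri and Ouknine proved the superhedging duality for American claims with a merely optional payoff. Their proof rests on the optional decomposition theorem of Föllmer and Kabanov, Mertens' decomposition, the Dellacherie–Lenglart aggregation theorem and the Ansel–Stricker lemma. We give a short proof from textbook stochastic calculus that assumes none of these. The hedge is constructed one asset at a time, as an essential supremum of ratios of drifts. The proof needs no semimartingale characteristics, measurable selection or closedness theorem for stochastic integrals.

## 1. Results and background

Let $(\Omega,\mathcal F,(\mathcal F_t)_{0\le t\le T},P)$ satisfy the usual conditions, with $T<\infty$ and $\mathcal F_0$ trivial. Let $X$ be a càdlàg $\mathbb R^d$-valued $P$-local martingale, normalised by $X_0=0$. Let $\mathcal M$ be the set of probabilities $Q\sim P$ on $\mathcal F_T$ under which $X$ is a local martingale.

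The letters $\sigma,\tau,\rho$ denote stopping times with values in $[0,T]$, and $U^\rho$ is the process $U$ stopped at $\rho$. We write $L(X)$ for the predictable $X$-integrable processes and $H\bullet X=\int H\,dX$. An *increasing process* is adapted, càdlàg, non-decreasing and null at $0$. The processes called $C$ are instead null at $0-$ and may jump at $0$. An optional process $S$ is a *strong $Q$-supermartingale* if every $S_\tau$ is $Q$-integrable and $S_\sigma\ge E_Q[S_\tau|\mathcal F_\sigma]$ for $\sigma\le\tau$.

**Theorem A.** *Let $S$ be a strong $Q$-supermartingale for every $Q\in\mathcal M$. Then $S$ has left and right limits, $C_t=\sum_{s\le t,\,s<T}(S_s-S_{s+})$ is an increasing process, and there are $H\in L(X)$ and an increasing process $A$ such that*
$$S=S_0+H\bullet X-A-C_-.\tag{1}$$
*For every $Q\in\mathcal M$ we have $E_Q[A_T+C_T]<\infty$. If $S$ is of class (D) under $Q$, then $H\bullet X$ is a uniformly integrable $Q$-martingale and $E_Q[A_T+C_T]=S_0-E_Q[S_T]$.*

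For an optional payoff $\xi$, the paper [BFO] assumes one of two conditions:

- **(E)** $\varepsilon(L):=\sup_{Q\in\mathcal M,\tau}E_Q[|\xi_\tau|1_{\{|\xi_\tau|>L\}}]\to0$ as $L\to\infty$.
- **(G)** $|\xi|\le\bar M$, where $\bar M=m+\bar H\bullet X$ is a uniformly integrable martingale under every $Q\in\mathcal M$.

Each implies the hypotheses of the next theorem.

**Theorem B.** *Let $\xi$ be optional, let $\xi^-$ be of class (D) under every $Q\in\mathcal M$, and let $p:=\sup_{Q\in\mathcal M}\sup_\tau E_Q[\xi_\tau]$ be finite.*

1. *There is a smallest process $V\ge\xi$ that is a strong supermartingale under every $Q\in\mathcal M$. For every $\sigma$,*
$$V_\sigma=\operatorname*{ess\,sup}_{Q\in\mathcal M,\ \tau\ge\sigma}E_Q[\xi_\tau|\mathcal F_\sigma].\tag{2}$$
2. *We have*
$$p=V_0=\min\{w\in\mathbb R:\ w+H\bullet X\ge\xi\text{ for some }H\in L(X)\}.$$
*The decomposition (1) of $V$ gives an optimal hedge, with wealth $V_0+H\bullet X=V+A+C_-$.*
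3. *Under (E) or (G), $V$ is of class (D) and this wealth is a uniformly integrable martingale, under every $Q\in\mathcal M$. Moreover (E) implies (G).*

Theorem A contains the decomposition theorem [BFO, Theorem 3.8]. Theorem B contains the duality theorems [BFO, Theorems 6.2 and 6.7], which are the main result of that paper. Those theorems require wealth to be bounded below, by a constant when $\xi$ is bounded below and by $-\bar M$ otherwise. Every wealth process dominating $\xi$ meets the requirement automatically. The Brownian addendum to their Theorem 6.2 is proved at the end of Section 5. Their further results, on reflected BSDEs with non-zero driver, are not treated here.

### Previous proofs

For càdlàg $S$, (1) is the optional decomposition theorem. El Karoui and Quenez [EQ] proved it in a Brownian market. Kramkov [K] proved it for locally bounded $X$, using the functional-analytic results of Delbaen and Schachermayer [DS], and deduced the duality for càdlàg American payoffs. Föllmer and Kabanov [FK] removed all boundedness assumptions, using semimartingale characteristics, Lagrange multipliers and measurable selection.

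Elementary proofs are known in special cases. Jacka [J] treats a case in which all density processes are continuous, and Karatzas and Kardaras [KK] treat continuous $X$.

Without right-continuity, Bouchard, Possamaï and Tan [BPT] obtained a decomposition for Brownian integrators. For general locally bounded $X$, the only proof I know is that of [BFO]. It invokes [FK], Mertens' decomposition [M], the aggregation theorem of [DL], and the Ansel–Stricker lemma [AS] with its extension [BS].

### What is new

The main novelty is the proof in Section 3, which replaces the whole of [FK] on a finite horizon. The possible drifts of $X$ and of the supermartingale form a family stable under predictable mixing. This gives $H$ by an essential supremum. A test against a single event shows that the surplus is increasing. One compensator identity then gives both the integrability of $H$ and the martingale property of $H\bullet X$. The continuous part, the predictable jumps and the totally inaccessible jumps are never treated separately.

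Sections 4 and 5 replace the other three inputs by two short lemmas. As a by-product, we need neither local boundedness of $X$ nor, for the existence of (1), class (D).

Several ideas are borrowed. Viewing $H$ as a Lagrange multiplier is due to [FK]. Lemma 1 is the classical Hahn–Banach extension step with essential suprema, as in the theory of $L^0$-modules [FKV]. Testing with $U+[U,N]$ appears in [KK, Lemma 2.1]. Adding back the right jumps is Mertens' idea, used for this purpose in [BPT, BFO]. The weight $1/(1+|H|)$ is familiar from the theory of sigma-martingales, and the pasting argument in Section 5 is standard.

## 2. Standard tools

We use essential suprema, Bayes' rule, integration by parts, stochastic exponentials and the following textbook facts; see [DM], [JS, Chapters I and III] and [SC]. Localising sequences are eventually equal to $T$ almost surely.

**(T1)** A semimartingale $U$ with $U_0=0$ is *special* if it is a local martingale plus a predictable finite-variation process null at $0$, its *predictable part*. This holds if and only if $\sup_{s\le\cdot}|\Delta U_s|$ is locally integrable, and if and only if $\sup_{s\le\cdot}|U_s|$ is. The predictable part is unique and commutes with integration of locally bounded predictable processes. If $U$ is increasing and special, its predictable part $F$ (the compensator) is increasing, and $E\int h\,dU=E\int h\,dF$ for all predictable $h\ge0$.

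**(T2)** (Doob–Meyer.) A càdlàg local supermartingale $Y$ with $Y_0=0$ equals $M-B$, with $M$ a local martingale and $B$ predictable, increasing and locally integrable. If $Y$ is a supermartingale, then $E[B_T]<\infty$. If it is also of class (D), then $M$ is a uniformly integrable martingale.

**(T3)** (Radon–Nikodym.) Let $a$ be predictable and increasing, and let $F$ be càdlàg, predictable and of finite variation, with $F_0=0$. Suppose $1_\Gamma\bullet F=0$ for every predictable $\Gamma$ with $1_\Gamma\bullet a=0$. Then $F=f\bullet a$ for a predictable $f$, unique $P\otimes da$-a.e. (Apply [JS, I.3.13] to $F$ and $a$ relative to $a+\operatorname{Var}F$.)

**(T4)** Stochastic integrals and integrability are invariant under equivalent changes of measure. If $H\in L(U)$ and $h$ is scalar and predictable, then $h\in L(H\bullet U)$ if and only if $hH\in L(U)$, and in that case $h\bullet(H\bullet U)=(hH)\bullet U$.

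**(T5)** The right limits of a supermartingale along a countable dense set of times exist and form an adapted càdlàg process. A reversed supermartingale with bounded expectations is uniformly integrable.

**(T6)** (Optional section.) An inequality between optional processes that holds a.s. at each stopping time holds a.s. at all times simultaneously.

## 3. The càdlàg case

In the next lemma, functions are measurable on a finite measure space and all relations hold almost everywhere.

**Lemma 1.** *Let $\mathcal K$ be a set of pairs $(x,y)$ of functions with values in $\mathbb R^d\times\mathbb R$. Assume:*

- *(a) if $k,k'\in\mathcal K$ and $\lambda$ is a $[0,1]$-valued function, then $\lambda k+(1-\lambda)k'\in\mathcal K$;*
- *(b) for each $(x,y)\in\mathcal K$ there is $(x',y')\in\mathcal K$ with $x'=-\delta x$ for some $\delta>0$;*
- *(c) $\mathcal K$ contains a pair with $x=0$, and $y\le0$ for every such pair.*

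*Then there is an $\mathbb R^d$-valued function $H$ with $y\le\langle H,x\rangle$ for all $(x,y)\in\mathcal K$.*

*Proof.* We use induction on $d$. The case $d=0$ is (c).

The pairs with $x_d=0$ satisfy (a)–(c) in dimension $d-1$. So there are $H_1,\dots,H_{d-1}$ such that $z:=y-\sum_{i<d}H_ix_i\le0$ for these pairs. Mixing an arbitrary pair with the one from (c), with $\lambda=1_{\{x_d=0\}}$, shows that every pair in $\mathcal K$ satisfies
$$z\le0\quad\text{on }\{x_d=0\}.\tag{3}$$

Take two pairs and mix them with $\lambda=x_d'/(x_d'-x_d)$ on $\{x_d>0>x_d'\}$ and $\lambda=0$ elsewhere. The $d$-th coordinate of the mixture vanishes on that set, so (3) gives
$$z/x_d\le z'/x_d'\quad\text{on }\{x_d>0>x_d'\}.$$
Let $h$ be the essential supremum, over $\mathcal K$, of the functions equal to $z/x_d$ on $\{x_d>0\}$ and to $-\infty$ elsewhere. Then every pair satisfies
$$z/x_d\le h\ \text{ on }\{x_d>0\},\qquad h\le z/x_d\ \text{ on }\{x_d<0\}.$$
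Applying this also to the partner given by (b) shows that $h$ is finite on $\{x_d\ne0\}$. Put $H_d=h$ where $h$ is finite and $H_d=0$ elsewhere. The last display and (3) give $z\le H_dx_d$. ∎

**Proposition 2.** *Let $Y$ be càdlàg with $Y_0=0$. Suppose that under every $Q\in\mathcal M$ it is a local supermartingale, with Doob–Meyer decomposition $Y=M^Q-B^Q$. Then there is $H\in L(X)$ such that $A:=H\bullet X-Y$ is increasing and*
$$E_Q[A_\tau]=E_Q[B^Q_\tau]\quad\text{for all }Q\in\mathcal M\text{ and all }\tau.\tag{4}$$

*Proof.* We work under $P$ unless another measure is named.

**Step 1: drifts.** Let $\mathcal N$ be the set of local martingales $N$ with $N_0=0$ and $-1<\Delta N\le c_N$ for some constant $c_N$. Let $N\in\mathcal N$, and let $U$ be special with $U_0=0$. The process $U+[U,N]$ has jumps $(1+\Delta N)\Delta U$, so it is special. Call its predictable part $D_NU$.

For $Z=\mathcal E(N)$ we have $Z>0$, $Z_->0$ and $ZU=U_-\bullet Z+Z_-\bullet(U+[U,N])$. Hence
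$$ZU-Z_-\bullet D_NU\quad\text{is a local martingale.}\tag{5}$$
The map $D_N$ is linear, and $D_N(h\bullet U)=h\bullet D_NU$ for bounded predictable $h$. If $N,N'\in\mathcal N$ and $\lambda$ is predictable with values in $[0,1]$, then $N''=\lambda\bullet N+(1-\lambda)\bullet N'$ lies in $\mathcal N$. Bilinearity of the bracket gives
$$D_{N''}U=\lambda\bullet D_NU+(1-\lambda)\bullet D_{N'}U.\tag{6}$$

Put $R=B^P+[M^P]+\sum_i[X^i]$. Let $a$ be the compensator of $1-e^{-R}$, and let $\mu=P\otimes da$, a finite measure on the predictable sets. If $\mu(\Gamma)=0$, then $1_\Gamma\bullet R=0$. Thus $1_\Gamma\bullet U=0$, and so $1_\Gamma\bullet D_NU=0$, for $U=X^1,\dots,X^d,Y$. By (T3) there are predictable processes $x(N)$ and $y(N)$ with
$$D_NX^i=x_i(N)\bullet a,\qquad D_NY=y(N)\bullet a.$$

**Step 2: the integrand.** We apply Lemma 1, with the measure $\mu$, to $\mathcal K=\{(x(N),y(N)):N\in\mathcal N\}$.

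Condition (a) is (6). For (b), note that $-\delta N\in\mathcal N$ for small $\delta>0$, and $x(-\delta N)=-\delta x(N)$ because $X$ is a local martingale.

For (c), we have $x(0)=0$. Now suppose $x(N)=0$, and let $\rho=\inf\{t:\mathcal E(N)_t>k\}\wedge T$. By (6) with $N'=0$ and $\lambda=1_{[0,\rho]}$, we have $x(N^\rho)=0$, and $y(N^\rho)=y(N)$ on $[0,\rho]$. The process $Z=\mathcal E(N^\rho)$ is a bounded, strictly positive martingale, and $ZX$ is a local martingale by (5). So $Z$ is the density process of a measure in $\mathcal M$, and therefore $ZY$ is a local supermartingale. By (5) and (T2), $y(N^\rho)\le0$. Letting $k\to\infty$ gives $y(N)\le0$.

Lemma 1 yields a predictable $H$ with $y(N)\le\langle H,x(N)\rangle$ for all $N\in\mathcal N$. Put
$$\varphi=\frac1{1+|H|},\qquad K=(\varphi H)\bullet X-\varphi\bullet Y.$$
Both integrands are bounded, so $K$ is special. For every $N\in\mathcal N$, the process
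$$D_NK=\big(\varphi\,(\langle H,x(N)\rangle-y(N))\big)\bullet a$$
is increasing.

**Step 3: $K$ is increasing.** Take $\rho$ with $E[\sup_t|K^\rho_t|]<\infty$. Fix $s<t$ and $\delta>0$, and put $G=\{K^\rho_t<K^\rho_s\}$. The martingale
$$Z_u=\frac{\delta+P(G|\mathcal F_u)}{\delta+P(G)}$$
is bounded and bounded away from $0$. So $Z=\mathcal E(N)$ with $N=(1/Z_-)\bullet Z\in\mathcal N$. By (5), $(ZK)^\rho$ is a local submartingale. It is dominated by an integrable variable, so it is a submartingale. Therefore
$$E[Z_T(K^\rho_t-K^\rho_s)]=E[(ZK)^\rho_t-(ZK)^\rho_s]\ge0.$$
Multiplying by $\delta+P(G)$ and letting $\delta\to0$ gives $E[1_G(K^\rho_t-K^\rho_s)]\ge0$, so $P(G)=0$. By (T1) we may let $\rho$ run through a localising sequence. Since $K$ is càdlàg, it is increasing.

**Step 4: removing the weight.** Define $A_t=\int_0^t\varphi^{-1}dK\in[0,\infty]$ path by path. Under any $Q\in\mathcal M$,
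$$K=\big((\varphi H)\bullet X-\varphi\bullet M^Q\big)+\varphi\bullet B^Q,$$
so the $Q$-compensator of $K$ is $\varphi\bullet B^Q$. Now (T1) with $h=\varphi^{-1}1_{[0,\tau]}$ gives (4).

Since $B^P$ is locally integrable, (4) shows that $A$ is finite. Thus $K=\varphi\bullet A$, that is, $(\varphi H)\bullet X=\varphi\bullet(Y+A)$. By (T4), $\varphi^{-1}$ is integrable against the right side, hence against the left. So $H\in L(X)$ and $H\bullet X=Y+A$. ∎

## 4. Right jumps and the proof of Theorem A

A *system* is a family of $\mathcal F_\tau$-measurable variables $v(\tau)$ such that $v(\sigma)=v(\tau)$ a.s. on $\{\sigma=\tau\}$. It is a *supermartingale system* if, for every $Q\in\mathcal M$, each $v(\tau)$ is $Q$-integrable and $E_Q[v(\sigma)]\ge E_Q[v(\tau)]$ for $\sigma\le\tau$. Replacing $\tau$ by $\tau1_G+\sigma1_{G^c}$, with $G\in\mathcal F_\sigma$, then gives $v(\sigma)\ge E_Q[v(\tau)|\mathcal F_\sigma]$.

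The next lemma performs aggregation and Mertens' regularisation together.

**Lemma 3.** *Every supermartingale system has the form $v(\tau)=Y_\tau-C_{\tau-}$. Here $C$ is an increasing process equal to the sum of its jumps, with $\Delta C_T=0$. Under every $Q\in\mathcal M$, $C_T$ is integrable and $Y$ is a càdlàg supermartingale.*

*Proof.* Let $U$ be the càdlàg process of right limits of $v(t)$ along the points $jT2^{-n}$, with $U_T=v(T)$. Consider the system $c(\sigma)=v(\sigma)-U_\sigma$, which vanishes on $\{\sigma=T\}$.

Let $\sigma_n$ be the first point of $T2^{-n}\mathbb Z$ strictly after $\sigma$, capped at $T$. For $\sigma\le\tau$,
$$v(\sigma_n\wedge\tau)\to v(\sigma)-c(\sigma)1_{\{\sigma<\tau\}}\quad\text{a.s.}$$
The sequence is a reversed $Q$-supermartingale with expectations between $E_Q[v(\tau)]$ and $E_Q[v(\sigma)]$. So it also converges in $L^1(Q)$, by (T5). Taking $\tau=T$ and conditioning on $\mathcal F_\sigma$ gives $c(\sigma)\ge0$. Taking expectations gives
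$$E_Q[c(\sigma)1_{\{\sigma<\tau\}}]\le E_Q[v(\sigma)-v(\tau)].\tag{7}$$

For a countable set $I$ of stopping times, let $C^I$ be the pure-jump process that jumps by $c(\rho)$ at each $\rho\in I$, coinciding times being counted once. We claim that
$$E_Q[C^I_{\tau-}-C^I_{\sigma-}]\le E_Q[v(\sigma)-v(\tau)]\qquad(\sigma\le\tau).\tag{8}$$
If $I$ is finite, arrange its elements pathwise as stopping times $\rho_1\le\dots\le\rho_m$. Put $\rho_{m+1}=T$ and $\pi_i=(\rho_i\vee\sigma)\wedge\tau$. Then
$$C^I_{\tau-}-C^I_{\sigma-}\le\sum_{i=1}^m c(\pi_i)1_{\{\pi_i<\pi_{i+1}\}}.$$
Summing (7) proves (8), because $\pi_1\ge\sigma$ and $\pi_{m+1}=\tau$. Monotone convergence extends (8) to countable $I$. In particular, $E_Q[C^I_T]\le v(0)-E_Q[v(T)]<\infty$.

Choose $I$ maximising $E_P[C^I_T]$, by taking the union of a maximising sequence, and put $C=C^I$. Adding any $\tau$ to $I$ increases $C_T$ by $c(\tau)-\Delta C_\tau\ge0$. By maximality, $\Delta C_\tau=c(\tau)$ a.s. So the càdlàg process $Y=U+C$ satisfies $Y_\tau=v(\tau)+C_{\tau-}$ for every $\tau$. By (8) it is a supermartingale under every $Q\in\mathcal M$. ∎

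**Proof of Theorem A.** Apply Lemma 3 to $v(\tau)=S_\tau$. By (T6), $S=Y-C_-$. Hence $S$ has left and right limits, and $S_t-S_{t+}=\Delta C_t$ for $t<T$. This identifies $C$.

Proposition 2 applied to $Y-S_0$ gives (1), with $E_Q[A_T]=E_Q[B^Q_T]<\infty$.

If $S$ is of class (D) under $Q$, then so is $Y$, and $M^Q$ is a uniformly integrable martingale. By (4), the variable $(H\bullet X)_\tau=M^Q_\tau-B^Q_\tau+A_\tau$ is $Q$-integrable with mean zero for every $\tau$. So $H\bullet X$ is a $Q$-martingale on $[0,T]$, and hence uniformly integrable. Taking expectations in (1) at $T$ gives the last identity. ∎

## 5. Proof of Theorem B

For the lower bound on the price we need a form of the Ansel–Stricker lemma [AS, BS]. The device of Step 4 proves it.

**Lemma 4.** *Let $Q\in\mathcal M$, $H\in L(X)$ and $W=w+H\bullet X$. If $W^-$ is of class (D) under $Q$, then $E_Q[W_\tau]\le w$ for every $\tau$.*

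*Proof.* Work under $Q$. Let $J_t=\sum_{s\le t}\Delta W_s1_{\{\Delta W_s>1\}}$. Up to and including $\rho=\inf\{t:|W_t|>k\}\wedge T$, the jumps of $W-J$ lie between $-2k-W_\rho^-$ and $1$. By (T1), $W-J=w+M-F$, with $M$ a local martingale and $F$ predictable of finite variation.

Put $\varphi=1/(1+|H|)$. Then $\varphi\bullet J-\varphi\bullet F=(\varphi H)\bullet X-\varphi\bullet M$ is a local martingale, so $\varphi\bullet F$ is the compensator of $\varphi\bullet J$. Thus $F$ is increasing and, as in Step 4, $E_Q[J_\sigma]=E_Q[F_\sigma]$ for all $\sigma$. Being predictable, $F$ is locally integrable. So $J-F$, and hence $W$, is a local martingale.

Along a localising sequence, $E_Q[W_{\tau\wedge\rho_n}]=w$. The negative parts are uniformly integrable, so Fatou's lemma gives the claim. ∎

**Part 1.** Let $v(\sigma)$ be the right side of (2). It is a system: on $\{\sigma=\sigma'\}$ the two conditionings agree, and any $\tau\ge\sigma$ equals $\tau\vee\sigma'$ there.

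Let $Q,Q_1,Q_2\in\mathcal M$ have density processes $Z,Z_1,Z_2$, and let $G_1,G_2\in\mathcal F_\sigma$ partition $\Omega$. Put
$$Z^*=Z^\sigma+\sum_{i=1}^2 1_{G_i}\frac{Z_\sigma}{Z_{i,\sigma}}\,(Z_i-Z_i^\sigma).$$
This is a strictly positive local martingale with $E_P[Z^*_T]=1$. The process $Z^*X$ is the same combination, with the same coefficients, of the local martingales $ZX$ and $Z_iX$. So $Z^*$ defines a measure in $\mathcal M$. That measure equals $Q$ on $\mathcal F_\sigma$, and on $G_i$ it has the same conditional expectations given $\mathcal F_\sigma$ as $Q_i$.

Pasting stopping times along the same partition shows that the family in (2) is directed upward. It contains $\xi_\sigma$. So some sequence in it increases from $\xi_\sigma$ to $v(\sigma)$. By pasting, all the measures in this sequence can be taken equal to $Q$ on $\mathcal F_\sigma$. Monotone convergence gives
$$E_Q[v(\sigma)]=\sup\{E_{Q'}[\xi_\tau]:\ \tau\ge\sigma,\ Q'\in\mathcal M,\ Q'=Q\text{ on }\mathcal F_\sigma\},$$
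the inequality "$\ge$" being immediate from (2).

The right side is at most $p$, and it decreases as $\sigma$ increases. Since also $v(\sigma)\ge\xi_\sigma$, the family $v$ is a supermartingale system. By Lemma 3, the optional process $V=Y-C_-$ satisfies (2) and is a strong supermartingale under every $Q\in\mathcal M$. We have $V\ge\xi$ by (T6).

Any other such process $S\ge\xi$ satisfies $S_\sigma\ge E_Q[\xi_\tau|\mathcal F_\sigma]$ for all $Q\in\mathcal M$ and $\tau\ge\sigma$. Hence $S\ge V$.

**Part 2.** By (2), $V_0=p$. Theorem A gives $p+H\bullet X=V+A+C_-\ge\xi$. Conversely, suppose $W=w+H'\bullet X\ge\xi$. Then $W^-\le\xi^-$, so Lemma 4 gives $w\ge E_Q[W_\tau]\ge E_Q[\xi_\tau]$ for all $Q$ and $\tau$. Hence $w\ge p$.

**Part 3.** Under (G), formula (2) gives $|V|\le\bar M$. Under (E), let $V^L$ be the process (2) for the payoff $(|\xi|-L)^+$. Then $|V|\le L+V^L$, so
$$E_Q[(|V_\sigma|-L)^+]\le E_Q[V^L_\sigma]\le V^L_0\le\varepsilon(L)\to0,$$
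uniformly in $\sigma$. In both cases $V$ is of class (D) under every $Q\in\mathcal M$, and Theorem A gives the martingale property of the wealth.

Finally, if $\xi$ satisfies (E), so does $|\xi|$. The optimal wealth for $|\xi|$ is then a process $\bar M$ as in (G). ∎

**The Brownian addendum.** Suppose the filtration is the augmented filtration of a Brownian motion, so that all $P$-local martingales are continuous, and let $\xi$ be bounded. Then the optimal wealth is continuous. The martingale $A-B^P=H\bullet X-M^P$ is continuous and of finite variation, so $A=B^P$ is predictable.

In [BFO], a supersolution of the reflected BSDE with zero driver is a bounded process $V'\ge\xi$ with $V'_T=\xi_T$, together with a decomposition $(H',A',C')$ of the form (1) whose increasing parts are integrable under every $Q\in\mathcal M$. Our $(V,H,A,C)$ is one.

For any supersolution, the continuous $Q$-local martingale $H'\bullet X$ is dominated by a constant plus $A'_T+C'_T$, so it is a $Q$-martingale. Thus $V'$ is a strong supermartingale under every $Q\in\mathcal M$, and $V'\ge V$ by Part 1. If $V'=V$, the right jumps give $C'=C$. Then $A'-A$ is a continuous martingale of finite variation, so it vanishes. Hence $(V,H,A,C)$ is the unique minimal supersolution, integrands with the same integral being identified. This is the last assertion of [BFO, Theorem 6.2].
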